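\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}

\textbf{CARDY-VERLINDE ENTROPY FORMULA IN AN INHOMOGENEOUS AND ANISOTROPIC VISCOUS UNIVERSE}\\
\vspace{1cm}
Claude. Autonomous unpublished manuscript
\vspace{1cm}
\end{center}

\begin{abstract}
Brevik [gr-qc/0204021] argued that Youm's version of the Cardy-Verlinde formula, for $p=(\gamma-1)\rho$, survives a small constant bulk viscosity in a closed FRW universe. We drop homogeneity and isotropy, and admit bulk and shear viscosities of any size. The fluid is irrotational, obeys the first law locally, and has an energy density with at most two spatial derivatives. The formula then becomes the equality case of a sharp upper bound on the entropy, in which the geometry enters through the volume, one eigenvalue, and the Yamabe constant. A bound of this type exists if and only if $\gamma\geq 1$ and a certain Schr\"odinger operator is positive. For an arbitrary state equation we find necessary and sufficient conditions for the corresponding bound to hold on all closed spaces of positive scalar curvature. In the same model, Verlinde's postulated bound $E_C\leq E_{BH}$ is shown to mark the threshold of a gravitational wave instability, and its local form yields the Hubble entropy bound without any symmetry.
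\end{abstract}
\newpage

\section{Introduction}

Verlinde \cite{verlinde} expressed the entropy $S$ of a closed radiation dominated universe in terms of its energy $E$ and its Casimir energy $E_C$, in a form resembling the Cardy formula \cite{cardy}. His argument uses the scaling of a uniform fluid on a round sphere. How much of the result belongs to the fluid, and how much to the symmetry of the space?

The assumptions on the fluid have been relaxed in several steps. Youm \cite{youm} found the entropy formula belonging to the state equation
\begin{equation}
p=(\gamma-1)\rho
\label{eos}
\end{equation}
for constant $\gamma$ and adiabatic expansion. Brevik and Odintsov \cite{bo} included a constant bulk viscosity $\zeta$ for radiation, and Brevik \cite{brevik} did so for general $\gamma$, by an argument in which $\zeta$ is taken to be small. The widest extension known to us is that of Brevik {\it et al.} \cite{bnos}, who treated coupled fluids, state equations depending on the scale factor, and $F(R)$ gravity; see also the review \cite{review}. These formulas all refer to the FRW metric. The need for a version valid in an {\it anisotropic} universe with {\it shear} viscosity was pointed out in Ref.~\cite{bnov}.

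Two other lines of work are close to ours. Quevedo and collaborators \cite{quevedo} applied Verlinde's construction to the gravitational equations of some less symmetric models, whereas our concern is the thermodynamic entropy of the fluid. Inequalities between energy and entropy occur as Penrose inequalities in anti-de Sitter space, with boundaries of constant curvature \cite{penrose}, and Oz and Rabinovich \cite{oz} examined their counterpart for conformal fluids in flat space.

In the present paper we allow the closed space to have any metric, and the entropy to have any distribution. Section 2 shows that the local first law fixes the Casimir energy density, with no constants beyond the two already present in the FRW formula. This makes the formula exact for every viscosity, also in anisotropic homogeneous universes. Our main result is the sharp inequality (\ref{main}) of Section 3, which needs no symmetry. We determine there also when such an inequality can exist, and extend it to arbitrary state equations. Section 4 deals with Verlinde's bound on $E_C$ and with the Hubble bound, and Section 5 gives some orders of magnitude.

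\section{Inclusion of inhomogeneity and viscosity}

\subsection{The local Casimir energy}

Let space be a closed connected three-manifold, and let the flow be orthogonal to the slices of constant $t$. In comoving coordinates, with $\hbar=k_B=1$ and the speed of light equal to one,
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad \frac{1}{2N}\partial_th_{ij}=\frac13\theta h_{ij}+\sigma_{ij}.
\end{equation}
Here $N$ and $h_{ij}$ depend on all four coordinates, $\theta=3H$ is the scalar expansion, and $\sigma_{ij}$ is the shear. The four-velocity is $U=N^{-1}\partial_t$, and a dot means $N^{-1}\partial_t$. The symbols $R_{ij}$, $R$, $D_i$ and $\Delta$ refer to $h_{ij}$. The entropy density $s$ is smooth and positive. We write $V$ for the volume, $\av{\cdot}$ for the volume average, and
\[
S=V\av{s},\qquad E=V\av{\rho},\qquad \bar s=S/V .
\]

We make two assumptions about the fluid.

(i) The energy density $\rho$ is a scalar formed from $s$ and $h_{ij}$, and consists of a term without derivatives and of terms with two spatial derivatives. This is the assumption behind the scaling law for $E_C$ in Refs.~\cite{verlinde,brevik}.

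(ii) The first law holds for each fluid element. That is, under an isotropic adiabatic dilation
\begin{equation}
\delta h_{ij}=2\omega h_{ij},\qquad \delta s=-3\omega s,
\label{dil}
\end{equation}
with arbitrary $\omega(x)$, we have $\delta(\rho\sqrt h)=-p\,\delta\sqrt h$ at each point, the pressure $p$ being independent of $\omega$. For radiation this is Weyl covariance. In general it excludes an independent capillary energy.

It is convenient to introduce the metric
\begin{equation}
\hat h_{ij}=s^{2/3}h_{ij}=e^{2\phi}h_{ij},\qquad \phi=\tfrac13\ln s,
\end{equation}
whose total volume is $S$. A similar rescaling, by the temperature, is standard for conformal fluids in equilibrium \cite{thermal}. By (i),
\[
\rho=\rho_0(s)+g(s)\hat R+g_1(s)\hat\Delta\phi+g_2(s)\hat h^{ij}\partial_i\phi\,\partial_j\phi .
\]
The dilation (\ref{dil}) leaves $\hat h_{ij}$ unchanged and gives $\delta\phi=-\omega$. Hence $\delta\rho$ contains the terms $-g_1\hat\Delta\omega-2g_2\hat h^{ij}\partial_i\phi\,\partial_j\omega$. According to (ii), however, $\delta\rho=-3(\rho+p)\omega$. As $\omega$, $\partial_i\omega$ and $\hat\Delta\omega$ can be chosen independently at a point, we must have $g_1=g_2=0$, and
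\begin{equation}
\rho=\rho_0+g\hat R,\qquad \rho+p=s\rho_0'+sg'\hat R,
\label{rhop}
\end{equation}
a prime meaning $d/ds$. The conformal transformation law for the scalar curvature \cite{besse} turns the first of these equations into
\begin{equation}
\rho=\rho_0(s)+\tfrac12\kappa(s)\left(R-4\Delta\phi-2|D\phi|^2\right),\qquad \kappa=2gs^{-2/3}.
\label{rho}
\end{equation}
We take $\rho_0$ and $\kappa$ to be positive. Integration by parts gives $E=E_E+\frac12E_C$, where
\begin{equation}
E_E=V\av{\rho_0},\qquad E_C=V\left\langle\kappa\left[R+(4m-2)|D\phi|^2\right]\right\rangle,\qquad m=\frac{3s\kappa'}{\kappa}.
\label{EC}
\end{equation}
If $h_{ij}$ is multiplied by a constant at fixed $s$, then $S$ and $E_E$ scale as $V$ while $E_C$ scales as $V^{1/3}$. Thus $E_C$ is Verlinde's Casimir energy.

By Eq.~(\ref{rhop}), the state equation (\ref{eos}) holds in all states if and only if $s\rho_0'=\gamma\rho_0$ and $sg'=\gamma g$. This means that
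\begin{equation}
\rho_0=As^\gamma,\qquad \kappa=2Bs^{\gamma-2/3},\qquad m=3\gamma-2,
\label{power}
\end{equation}
with two positive material constants $A$ and $B$.

\subsection{Entropy production}

We have to check that the quantity $s$ in Eq.~(\ref{rho}) obeys the entropy law of a viscous fluid. Define $\Gamma$ by $(sU^\mu)_{;\mu}=\dot s+s\theta=s\Gamma$. Then
\begin{equation}
v_{ij}\equiv\partial_t\hat h_{ij}=2N\left(s^{2/3}\sigma_{ij}+\tfrac13\Gamma\hat h_{ij}\right).
\label{v}
\end{equation}
We raise the indices of $v_{ij}$ with $\hat h^{ij}$, and those of $\sigma_{ij}$ with $h^{ij}$. With $P^{ij}=v^{ij}-\hat h^{ij}{v^l}_l$, the variation of the scalar curvature is $\partial_t\hat R=-\hat R_{ij}v^{ij}+\hat D_i\hat D_jP^{ij}$ \cite{besse}. Multiplication by $F=Ng/s$ gives
\begin{equation}
F\,\partial_t\hat R=\left(\hat D_i\hat D_jF-\hat h_{ij}\hat\Delta F-F\hat R_{ij}\right)v^{ij}+\hat D_iJ^i,
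\label{FR}
\end{equation}
where $J^i=F\hat D_jP^{ij}-P^{ij}\hat D_jF$. From Eq.~(\ref{rhop}) we have
\[
\dot\rho=(\rho+p)(\Gamma-\theta)+sN^{-2}F\,\partial_t\hat R .
\]
Inserting Eqs.~(\ref{v}) and (\ref{FR}), and using $s\hat D_iJ^i=D_i(sJ^i)$, we obtain the identity
\begin{equation}
\dot\rho+(\rho+p)\theta+\tau_{ij}\sigma^{ij}+N^{-2}D_i(N^2q^i)=Ts\Gamma,
\label{identity}
\end{equation}
in which
\begin{equation}
\tau_{ij}=\kappa\left[\hat R_{ij}-\frac{\hat D_i\hat D_jF}{F}\right]^{\rm TF},\qquad q^i=-\frac{sJ^i}{N^2},
\label{tau}
\end{equation}
\begin{equation}
Ts=\rho+p-\frac{2g}{3}\left(\hat R+\frac{2\hat\Delta F}{F}\right).
\label{T}
\end{equation}
Here TF denotes the trace-free part. In a homogeneous state Eq.~(\ref{T}) gives $T=\rho_0'+\frac12\kappa'R=\partial E/\partial S$, and also Verlinde's relation $E_C=3(E+pV-TS)$.

We adopt $\tau_{ij}$ and $q^i$ as the reversible stress and energy flux that accompany the Casimir energy. Both vanish in a FRW universe. A flux of this kind is familiar for media whose energy depends on gradients \cite{dunn}, and $\kappa$ is the curvature coefficient of second order hydrodynamics \cite{brsss,ks}. Adding an arbitrary viscous pressure $\Pi$ and an arbitrary trace-free viscous stress $\pi_{ij}$, we have
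\begin{equation}
T_{\mu\nu}=\rho U_\mu U_\nu+(p+\Pi)h_{\mu\nu}+\tau_{\mu\nu}+\pi_{\mu\nu}+q_\mu U_\nu+q_\nu U_\mu .
\label{Tmn}
\end{equation}
Conservation of energy says that the left hand side of Eq.~(\ref{identity}) equals $-\Pi\theta-\pi_{ij}\sigma^{ij}$. It is therefore equivalent to
\begin{equation}
T(sU^\mu)_{;\mu}=-\Pi\theta-\pi_{ij}\sigma^{ij}.
\label{second}
\end{equation}
For $\Pi=-\zeta\theta$ and $\pi_{ij}=-2\eta\sigma_{ij}$ the right hand side is the usual $\zeta\theta^2+2\eta\sigma_{ij}\sigma^{ij}$. Nothing has been expanded in $\zeta$ or $\eta$, and they may vary in space and time. Viscosity changes the history of $s$, but the expressions (\ref{EC}) hold at every instant.

As a first application, let the universe be homogeneous with $R>0$, for instance of Bianchi type IX or of Kantowski-Sachs type. Put $V=2\pi^2a^3$ and $k=a^2R/6$, and define
\begin{equation}
C_1=4\pi(2\pi^2)^{1-\gamma}A,\qquad C_2=24\pi(2\pi^2)^{5/3-\gamma}B.
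\label{C}
\end{equation}
Equations (\ref{EC}) and (\ref{power}) become
\[
E_E=\frac{C_1S^\gamma}{4\pi a^{3(\gamma-1)}},\qquad E_C=\frac{kC_2S^{\gamma-2/3}}{2\pi a^{3(\gamma-1)}},
\]
so that
\begin{equation}
S^{\gamma-1/3}=\frac{2\pi a^{3(\gamma-1)}}{\sqrt{kC_1C_2}}\sqrt{E_C(2E-E_C)}.
\label{hom}
\end{equation}
On the round sphere $k=1$, and we recover Eq.~(15) of Ref.~\cite{brevik}, now as an exact relation for any viscosity. For an anisotropic universe with shear viscosity, the only change is the time dependent shape factor $k$. It stands where the curvature index stands for spaces of constant curvature \cite{cai}.

\section{The entropy inequality}

\subsection{Constant $\gamma$}

We now let $s$ and $h_{ij}$ be arbitrary on a given slice, and assume Eq.~(\ref{eos}) with $\gamma\geq1$. The argument concerns this slice alone, and is independent of the viscous law. In terms of $u=s^{m/6}$, for which $u^2=s^{\gamma-2/3}$, Eq.~(\ref{EC}) reads
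\begin{equation}
E_C=2BVQ,\qquad Q=\av{c|Du|^2+Ru^2},\qquad c=\frac{8(2m-1)}{m^2}.
\label{Q}
\end{equation}
Thus $0<c\leq8$, with $c=8$ for dust and $c=6$ for radiation. We wish to bound
\begin{equation}
E_C(2E-E_C)=2E_EE_C=4ABV^2\av{s^\gamma}Q
\label{prod}
\end{equation}
from below.

Let $\lambda(b)$, for $b>0$, be the lowest eigenvalue of $-b\Delta+R$. It is at least the minimum $R_{\min}$ of $R$, and it can be positive even if $R$ changes sign. Let $Y$ be the Yamabe constant of the conformal class of $h_{ij}$, and put $y=YV^{-2/3}$. By definition, $\lambda(b)$ and $y$ are the largest numbers such that
\begin{equation}
\av{b|Du|^2+Ru^2}\geq\lambda(b)\av{u^2},\qquad \av{8|Du|^2+Ru^2}\geq y\av{u^6}^{1/3}
\label{def}
\end{equation}
for all $u$. A metric for which $u=1$ gives equality in the second relation is called a Yamabe metric; it has $R=y$ everywhere. It is known \cite{lp} that $Y$ has the sign of $\lambda(8)$, that every conformal class contains a Yamabe metric, and that the round metric is one, with $Y=6(2\pi^2)^{2/3}$.

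Consider first $\gamma\geq4/3$, and suppose that $\lambda(c)>0$. Equation (\ref{def}), followed by the inequalities of Cauchy-Schwarz and Jensen, gives
\begin{equation}
\av{s^\gamma}Q\geq\lambda(c)\av{s^\gamma}\av{s^{\gamma-2/3}}\geq\lambda(c)\av{s^{\gamma-1/3}}^2\geq\lambda(c)\,\bar s^{\,2\gamma-2/3}.
\label{stiff}
\end{equation}

For $1\leq\gamma<4/3$ the last step fails, and we have to make fuller use of the gradient energy. Suppose that $\lambda(6)>0$, which implies $y>0$; for $\gamma=1$ it is enough that $y>0$. Put $\alpha=4-3\gamma=2-m$, so that $0<\alpha\leq1$. The coefficient $c$ dictated by the first law satisfies
\begin{equation}
c=8\alpha+6(1-\alpha)+\frac{2(m-1)(m-2)^2}{m^2},
\label{key}
\end{equation}
and the last term is nonnegative. We drop this term, apply both relations (\ref{def}), and bound the arithmetic mean by the geometric mean:
\begin{align}
Q&\geq\alpha y\av{u^6}^{1/3}+(1-\alpha)\lambda(6)\av{u^2}\nonumber\\
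&\geq y^\alpha\lambda(6)^{1-\alpha}\av{u^6}^{\alpha/3}\av{u^2}^{1-\alpha}.
\label{split}
\end{align}
Two applications of H\"older's inequality give
\begin{equation}
\av{s^\gamma}=\av{u^2s^{2/3}}\leq\av{u^6}^{1/3}\bar s^{\,2/3},\qquad
\bar s^{\,2}\leq\av{s^\gamma}^{1+\alpha}\av{s^{\gamma-2/3}}^{1-\alpha},
\label{holder}
\end{equation}
the second one because $\frac12(1+\alpha)\gamma+\frac12(1-\alpha)(\gamma-\frac23)=1$. Since $2-\frac23\alpha=2\gamma-\frac23$, it follows that
\begin{equation}
\av{s^\gamma}Q\geq y^\alpha\lambda(6)^{1-\alpha}\,\bar s^{\,2\gamma-2/3}.
\label{soft}
\end{equation}

To combine the two cases we again put $V=2\pi^2a^3$, and define the shape factor of a general slice by
\begin{equation}
k=\frac{a^2R_0}{6},\qquad
R_0=\begin{cases}(YV^{-2/3})^{4-3\gamma}\,\lambda(6)^{3\gamma-3},&1\leq\gamma\leq4/3,\\[1mm] \lambda(c),&\gamma\geq4/3.\end{cases}
\label{k}
\end{equation}
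Equations (\ref{prod}), (\ref{stiff}) and (\ref{soft}) then yield
\begin{equation}
E_C(2E-E_C)\geq4ABR_0\,V^{8/3-2\gamma}S^{2\gamma-2/3},
\label{squared}
\end{equation}
or, in terms of the constants (\ref{C}),
\begin{equation}
S\leq\left[\frac{2\pi a^{3(\gamma-1)}}{\sqrt{kC_1C_2}}\sqrt{E_C(2E-E_C)}\right]^{\frac{3}{3\gamma-1}}.
\label{main}
\end{equation}
This is the form that the Cardy-Verlinde formula takes in a viscous universe without symmetry. On the round sphere $k=1$, so that Youm's expression, with its constants unchanged, bounds the entropy of every inhomogeneous state.

The cases of equality can be read off from the derivation. For $\gamma>1$, equality in the Cauchy-Schwarz step of (\ref{stiff}), or in the second relation (\ref{holder}), forces $s$ to be uniform. The constant function must then be the lowest eigenfunction, so that $R$ is constant. If $\gamma<4/3$, Eq.~(\ref{split}) requires in addition that $R=y$. These conditions are also sufficient, by the calculation leading to Eq.~(\ref{hom}). For $\gamma=1$ the only inequality used is the second one in (\ref{def}), and $u^4h_{ij}=\hat h_{ij}$. Hence equality holds in (\ref{main}) if and only if
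\begin{itemize}
\item $s$ and $R$ are uniform, when $\gamma\geq4/3$;
\item $s$ is uniform and $h_{ij}$ is a Yamabe metric, when $1<\gamma<4/3$;
\item $\hat h_{ij}$ is a Yamabe metric, when $\gamma=1$.
\end{itemize}

Since $E_C(2E-E_C)\leq E^2$, we also get a bound of Bekenstein type. For radiation with Verlinde's normalization $\sqrt{C_1C_2}=3$, it gives $S\leq2\pi rE/3$ on every closed space with $R\geq6/r^2$.

\subsection{Range of validity}

Let us fix the metric and ask whether (\ref{squared}) holds for all $s$ with {\it some} constant $R_0>0$.

If $\gamma<5/6$, then $m<1/2$ and the gradient term in Eq.~(\ref{EC}) is negative. Take
\begin{equation}
s=s_1\left[1+\psi(x)\sin(x^1/\epsilon)\right],
\label{osc}
\end{equation}
with $s_1$ constant and $\psi$ a small bump function in a coordinate patch. As $\epsilon\to0$ we have $E_C\to-\infty$, and the inequality fails.

If $5/6\leq\gamma<1$, then $1/2\leq m<1$, and Eq.~(\ref{Q}) still applies. Take $u=\epsilon+\epsilon^{-m/2}\psi(x/\epsilon)$ in normal coordinates, with a bump function $\psi\geq0$. Then $S$ tends to $\int\psi^{6/m}d^3x>0$, while $E_C$ and $E_E$ are both $O(\epsilon^{1-m})$. The inequality fails again.

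Finally let $\gamma\geq1$. If $\lambda(c)\leq0$, we choose for $u$ the lowest eigenfunction, which is positive, and get $E_C\leq0$. If $\lambda(c)>0$, then $Q$ is at least $\lambda(c)\av{u^2}$, and also at least $c\av{|Du|^2}+R_{\min}\av{u^2}$. A suitable average of these two bounds shows that $Q$ exceeds a positive multiple of $\av{|Du|^2+u^2}$, and hence, by the Sobolev inequality, of $\av{u^6}^{1/3}$. Since $\av{u^6}=\av{s^m}\geq\bar s^{\,m}$ and $\av{s^\gamma}\geq\bar s^{\,\gamma}$, the inequality holds with some $R_0>0$.

Thus {\it a bound of Cardy-Verlinde type exists on a given closed space if and only if $\gamma\geq1$ and the operator $-c\Delta+R$ is positive.}

For $\gamma<4/3$ the power of $V$ in Eq.~(\ref{k}) cannot be improved. Consider $S^2\times S^1$ with a fixed radius of $S^2$, so that $\lambda(6)=R$ is fixed, and let $u$ approach a fixed bump function. As the circle is lengthened, $S$, $E$ and $E_C$ do not change. Any admissible $R_0$ in (\ref{squared}) must then fall off at least as fast as $V^{2\gamma-8/3}=(V^{-2/3})^{4-3\gamma}$.

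\subsection{Arbitrary state equation}

We now give up Eq.~(\ref{eos}), and let $\rho_0(s)$ and $\kappa(s)$ be any smooth positive functions. The counterpart of (\ref{squared}) is
\begin{equation}
E_C(2E-E_C)\geq2R_0V^2\rho_0(\bar s)\kappa(\bar s).
\label{gen}
\end{equation}
It is an equality when $s$ is uniform and $R=R_0$ everywhere. With $k=a^2R_0/6$ it takes Verlinde's square root form,
\begin{equation}
Vf(S/V)\leq\frac{2\pi a}{3\sqrt k}\sqrt{E_C(2E-E_C)},\qquad f(s)=4\pi\sqrt{\rho_0\kappa/3}.
\label{f}
\end{equation}
For radiation with $\sqrt{C_1C_2}=3$ one has $f(s)=s$. For which fluids does (\ref{gen}) hold, with $R_0=R_{\min}$, in all states on all closed spaces with $R>0$?

If $m(s_1)<1/2$ for some $s_1$, the states (\ref{osc}) violate it. We therefore need
\begin{equation}
s\kappa'(s)\geq\tfrac16\kappa(s)\quad\mbox{for all }s.
\label{ca}
\end{equation}
Next take $S^2\times S^1$, with $s=s_1$ on a fraction $\xi$ of the circle and $s=s_2$ on the rest, apart from two transition layers of fixed width. The layers become negligible as the circle is lengthened. We therefore also need
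\begin{equation}
\left[\xi\rho_0(s_1)+(1-\xi)\rho_0(s_2)\right]\left[\xi\kappa(s_1)+(1-\xi)\kappa(s_2)\right]\geq\rho_0(\bar s)\kappa(\bar s)
\label{cb}
\end{equation}
for all $s_1,s_2>0$ and $0\leq\xi\leq1$, where $\bar s=\xi s_1+(1-\xi)s_2$.

Conversely, assume (\ref{ca}) and (\ref{cb}). The first gives $E_C\geq R_{\min}V\av{\kappa}$, and it remains to show that $\av{\rho_0}\av{\kappa}\geq\rho_0(\bar s)\kappa(\bar s)$. Put $z=(\av{\kappa}/\av{\rho_0})^{1/2}$ and $\Psi=z\rho_0+\kappa/z$. By Jensen's inequality, $\av{\Psi}$ is at least the value at $\bar s$ of the convex envelope of $\Psi$ on $[\min s,\max s]$. That value equals $\xi\Psi(s_1)+(1-\xi)\Psi(s_2)$ for some $s_1,s_2,\xi$ with mean $\bar s$. Bounding once more the arithmetic mean by the geometric mean, and using (\ref{cb}), we find
\[
2\sqrt{\av{\rho_0}\av{\kappa}}=\av{\Psi}\geq\xi\Psi(s_1)+(1-\xi)\Psi(s_2)\geq2\sqrt{\rho_0(\bar s)\kappa(\bar s)}.
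\]
{\it The conditions (\ref{ca}) and (\ref{cb}) are thus necessary and sufficient.} By the Cauchy-Schwarz inequality, (\ref{cb}) holds whenever $f$ is convex. For the fluids (\ref{power}) the two conditions amount to $\gamma\geq4/3$, the necessity being seen by letting $s_2\to0$.

Softer fluids can be included if we take instead $R_0=\min(R_{\min},y)>0$. Consider the functional (\ref{Q}) for any $\gamma\geq1$, put $w=c/8$, and use homogeneity to set $\bar s=1$. By Eq.~(\ref{def}) and the first relation (\ref{holder}),
\[
Q\geq R_0\av{ws^\gamma+(1-w)s^{\gamma-2/3}}\geq R_0\av{s^{\gamma-2(1-w)/3}}\geq R_0,
\]
since the last exponent exceeds one by $(m-1)(m^2-2m+2)/(3m^2)\geq0$. This says that $E_C\geq R_0V\kappa(\bar s)$, a relation that is linear in $\kappa$. If $\rho_0$ is convex we also have $E_E\geq V\rho_0(\bar s)$. Hence (\ref{f}) holds with this $R_0$ whenever $\rho_0$ is convex and $\kappa$ is a positive combination of powers $s^{\gamma_i-2/3}$ with $\gamma_i\geq1$. This covers dust and radiation with a fixed ratio of entropies, together with a positive cosmological constant. On the round sphere we again have $k=1$.

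\section{Verlinde's bound on the Casimir energy}

\subsection{Gravitational waves}

For a closed FRW universe Verlinde postulated that $E_C\leq E_{BH}$, where $E_{BH}=3V/(4\pi Ga^2)$ is the Bekenstein-Hawking energy. The bound is a postulate in Refs.~\cite{youm,bnos} also. Since Eq.~(\ref{EC}) gives $E_C=6\kappa V/a^2$, we have, for any state equation,
\begin{equation}
E_C/E_{BH}=8\pi G\kappa(s).
\label{ratio}
\end{equation}
The bound is therefore a local condition on the fluid. Its meaning appears when the universe is made slightly anisotropic.

Let $N=1$ and $h_{ij}=a^2(\Omega_{ij}+\chi_{ij})$, where $\Omega_{ij}$ is the metric of the unit sphere and $\chi_{ij}$ is small, transverse and trace-free. To first order $R$, $\theta$ and $s$ are unperturbed, $q^i=0$, and $\tau_{ij}=\kappa R_{ij}^{\rm TF}$. With $\pi_{ij}=-2\eta\sigma_{ij}$, the trace-free spatial Einstein equations for the source (\ref{Tmn}) are
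\begin{equation}
{\dot\sigma^i}{}_j+3H{\sigma^i}_j+({R^i}_j)^{\rm TF}=8\pi G\left[\kappa({R^i}_j)^{\rm TF}-2\eta{\sigma^i}_j\right].
\end{equation}
Here ${\sigma^i}_j=\frac12{\dot\chi^i}{}_j$ and $({R^i}_j)^{\rm TF}=(2-\nabla^2){\chi^i}_j/(2a^2)$. On the unit sphere, $-\nabla^2$ has the eigenvalues $l(l+2)-2$, $l=2,3,\ldots$, on such tensors \cite{ro}. The amplitude of each mode thus obeys
\begin{equation}
\ddot\chi+(3H+16\pi G\eta)\dot\chi+\left(1-\frac{E_C}{E_{BH}}\right)\frac{l(l+2)}{a^2}\,\chi=0.
\label{wave}
\end{equation}
The viscous damping goes back to Hawking \cite{hawking}. It is also known that second order terms in a fluid can change the speed of gravitational waves \cite{ballesteros}, and that $\kappa$ corrects the inverse Newton constant \cite{ks}. The new point is that the squared speed is $1-E_C/E_{BH}$, and so vanishes exactly at Verlinde's bound.

Write Eq.~(\ref{wave}) as $\ddot\chi+b\dot\chi+W\chi=0$, and consider a compact time interval $[t_0,t_1]$. If $E_C<E_{BH}$ throughout, the logarithmic derivative of $\dot\chi^2+W\chi^2$ is at most $2|b|+|\dot W/W|$, which does not depend on $l$. The amplification of all modes is then uniformly bounded.

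If $E_C>E_{BH}$ throughout, then $-W\geq\nu^2l^2$ for some $\nu>0$. The ratio $Z=\dot\chi/\chi$ obeys $\dot Z=-W-bZ-Z^2$, and for large $l$ the right hand side is positive at $Z=\nu l/2$. A solution starting with $Z=\nu l$ therefore keeps $Z>\nu l/2$, and grows at least as $\exp[\nu l(t-t_0)/2]$. The growth rate is unbounded in $l$, and the linearized initial value problem is ill posed. For the fluid (\ref{Tmn}), Verlinde's bound is accordingly a {\it necessary condition for stability}, however large $\zeta$ and $\eta$ may be.

The same threshold appears at the longest wavelength, without any assumption on the stresses. The Hamiltonian constraint is
\begin{equation}
6H^2+R-\sigma_{ij}\sigma^{ij}=16\pi G\rho .
\label{constraint}
\end{equation}
Consider homogeneous data with $\sigma_{ij}=0$ on a squashed sphere, with principal scale factors $ae^{\beta_i}$ and $\sum\beta_i=0$. Then
\begin{equation}
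R=\frac{2}{a^2}\sum_i\left(2e^{-2\beta_i}-e^{4\beta_i}\right)=\frac{6}{a^2}-\frac{8}{a^2}\sum_i\beta_i^2+O(\beta^3).
\label{squash}
\end{equation}
At fixed $V$ and $H$, Eqs.~(\ref{rho}) and (\ref{constraint}) give $16\pi GT\,\delta s=(1-8\pi G\kappa)\,\delta R$ to lowest order. For $T>0$, a slight squashing thus lowers the entropy if $E_C<E_{BH}$, and raises it if $E_C>E_{BH}$.

\subsection{The Hubble bound}

We return to a slice without symmetry, and consider a point at which $s$ takes its largest value $s_{\max}$. At this point we assume Verlinde's bound in the local form $X\equiv8\pi G\kappa\leq1$. We also assume there that $R\leq6H^2$, which is the local form of his condition $|H|a\geq1$ for strong self-gravity.

At the maximum, $D_i\phi=0$ and $\Delta\phi\leq0$, so that $\rho\geq\rho_0+\frac12\kappa R$. Equation (\ref{constraint}) gives
\[
16\pi G\rho_0\leq6H^2+(1-X)R\leq6(2-X)H^2 .
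\]
We multiply by $X$ and use $X(2-X)\leq1$. The result is $128\pi^2G^2\rho_0\kappa\leq6H^2$, that is,
\begin{equation}
f(s_{\max})\leq\frac{|H|}{2G}.
\label{hubble}
\end{equation}
If $f$ is increasing, it follows that
\begin{equation}
Vf(S/V)\leq S_H,\qquad S_H=\frac{V\max|H|}{2G}.
\end{equation}
For radiation with $\sqrt{C_1C_2}=3$ this is the Hubble bound $S\leq S_H$, and for other constant $\gamma$ it is Youm's modification of that bound \cite{youm}. Both were obtained for FRW universes. The present derivation allows any spatial metric, shear, viscosity and state equation.

\section{Numerical estimates}

Let us first see by how much the FRW formula is in error. We take $\gamma=4/3$, and denote by $S_{CV}$ the right hand side of (\ref{main}) with $k=1$. On the round sphere let $s=\bar s(1+\delta)$, where $\delta$ is a small spherical harmonic of degree $l\geq1$. To second order, Eq.~(\ref{EC}) gives the relative changes $\frac29\av{\delta^2}$ in $E_E$ and $\frac19[l(l+2)-1]\av{\delta^2}$ in $E_C$. Hence
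\begin{equation}
\frac{S_{CV}}{S}\simeq1+\frac{(l+1)^2}{18}\av{\delta^2}.
\end{equation}
For $l=2$ and a root mean square amplitude of $0.1$, the excess is $0.5$ per cent. For a uniform fluid on a squashed sphere, Eqs.~(\ref{hom}) and (\ref{squash}) give instead
\begin{equation}
\frac{S_{CV}}{S}=\sqrt k\simeq1-\frac23\sum_i\beta_i^2 .
\end{equation}
The two errors have opposite signs. Without the shape factor, the FRW expression is therefore neither an upper nor a lower bound.

The coefficient $\kappa$ is known in several cases; it equals $-2f_{1,\rm m}$ in the notation of Ref.~\cite{ks}. For strongly coupled ${\cal N}=4$ Yang-Mills theory with many colors $N_c$, the leading order values are $\rho_0=3\pi^2N_c^2T^4/8$, $s=\pi^2N_c^2T^3/2$ and $\kappa=N_c^2T^2/8$ \cite{brsss,ks}. Equation (\ref{f}) gives $f(s)=s$. The hydrodynamic value of $\kappa$ thus reproduces Verlinde's normalization, which is a check on the formalism.

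For photons, $\rho_0=\pi^2T^4/15$ and $\kappa=T^2/18$ \cite{ks}, so that
\begin{equation}
\frac{E_C}{E_{BH}}=\frac{4\pi}{9}\left(\frac{T}{T_P}\right)^2,
\end{equation}
with $T_P=1.4\times10^{32}$ K the Planck temperature. At the plasma era temperature $T=4\times10^8$ K considered in Ref.~\cite{brevik}, the ratio is about $10^{-47}$. It reaches unity at $T\simeq0.85\,T_P$, where Eq.~(\ref{constraint}) gives $H^2=\rho_0/(3\kappa)$, or $H\simeq2T$.

The last number shows a limitation. Our results are exact for the two-term energy on which the Cardy-Verlinde formula is built. A real plasma has further terms, containing time derivatives and higher spatial derivatives. The higher terms can no longer be neglected when the expansion rate or the gradients become comparable to $T$, and we have not determined their effect on the threshold found in Section 4.1.

\newpage

\end{document}
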